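\documentclass[aps,prb,twocolumn,floats]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Paired condensate of intervalley excitons in three and two dimensions: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A condensate of dark intervalley excitons has $N_v$ components, coupled by a Josephson term that converts one time-reversed pair of excitons into another. Monte Carlo simulations of the minimal lattice model have found a paired superfluid in 2D but not in 3D. Here it is proved that the paired phase does exist in 3D for every $N_v\geq 44$: the pairs have true long-range order, while the one-exciton density matrix decays exponentially. In 2D, where the evidence has been numerical, the phase is proved to exist in the Villain model for $N_v\geq 24$. These thresholds refer to infinite Josephson coupling. For any nonzero coupling the phase appears in both dimensions once $N_v$ is large enough. The pairing temperature of the 3D Villain model is shown to lie between $\ln 2N_v$ and $\ln 3N_v+o(1)$. For the cosine form of the model it grows as $\sqrt{N_v}$ instead.
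\end{abstract}

\maketitle

\section{Introduction}

An exciton whose electron and hole occupy different valleys carries too much momentum to recombine into a photon \cite{Malic}. Such dark excitons are long lived and are natural candidates for Bose-Einstein condensation. Since a crystal has several equivalent valleys, the condensate has several components, and a product of their fields may order while no single field does \cite{Babaev,KPS}.

Alkady and Kuklov \cite{AK} proposed that thermal fluctuations alone produce such a paired superfluid (PSF) of excitons from time-reversed valleys. Their simulations found it in 2D for $N_v\geq6$ valleys. In 3D they found a first-order transition directly into the multi-component condensate, and concluded that the PSF is absent. Intermediate phases of this kind have been established rigorously for XY models with an explicit $\cos2\theta$ bond \cite{Pfister,Plaga}. The excitonic model has no such bond. One parameter controls the motion of both the excitons and the pairs, and the subject of this paper is when the pairs nevertheless order first.

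\section{The role of crystal symmetry}

The valley momenta $\vec Q_\nu$ form $M=N_v/2$ time-reversed pairs, $\vec Q_{\bar\nu}=-\vec Q_\nu$. Momentum conservation forbids the transfer of one exciton between valleys, but it allows the term \cite{AFK,AK}
\be
H_2\propto-\int d^dx\sum_{\nu\neq\nu'}\psi^*_\nu\psi^*_{\bar\nu}\psi_{\nu'}\psi_{\bar\nu'} .
\ee
A pair can therefore change its valley label as it moves. The resulting entropy, which grows with $N_v$, is the pairing mechanism of Ref.~\cite{AK}.

That work concentrates on the values $N_v\leq6$ typical of layered materials, and its 3D data are displayed for $N_v=6$. Larger values are allowed by symmetry. A valley at a generic point of the Brillouin zone of a crystal with full cubic symmetry has $48$ images. Four twisted layers with six valleys each give $N_v=24$.

The main finding of the present work is that the absence of the PSF in 3D is not a general property of the model. The phase exists there for all $N_v\geq44$. The same methods prove its existence in 2D for $N_v\geq24$, and determine how the pairing temperature grows with $N_v$. No simulations are used.

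\section{The minimal model}

The model of Ref.~\cite{AK} has phases $\varphi_{i\nu}$ on a periodic square or cubic lattice. Its size $L\geq4$ is taken to be even. With $\Theta_{i\nu}=\varphi_{i\nu}+\varphi_{i\bar\nu}$, the statistical weight is
\be
\prod_{\langle ij\rangle}\prod_{\nu=1}^{N_v}w_t(\varphi_{i\nu}-\varphi_{j\nu})
\prod_i\prod_{\nu<\nu'\leq M}w_g(\Theta_{i\nu}-\Theta_{i\nu'}),
\label{model}
\ee
where $t^{-1}$ is the temperature. The function $w_t$ is either the cosine weight $e^{t\cos\theta}$ or the Villain weight
\be
V_t(\theta)=\sum_n e^{-n^2/2t}e^{in\theta}.
\ee
At $g=\infty$ all $\Theta_{i\nu}$ on a site are equal to one phase $\Phi_i$. The phase diagram of Ref.~\cite{AK} was obtained for the Villain weight at $g=\infty$.

Let $w_n$ be the Fourier coefficients of $w_t$, normalized by $w_0=1$, and put $q=w_1$. Thus
\be
q=e^{-1/2t}\ \ (\text{Villain}),\qquad q=\frac{I_1(t)}{I_0(t)}\ \ (\text{cosine}).
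\ee
The same quantity for $w_g$ is $q_g$, with $q_\infty=1$. Both sequences $w_n$ are log-concave, and so are their products and convolutions. For the Bessel functions we use \cite{TN}
\be
\tfrac{n}{n+1}I_n^2\leq I_{n-1}I_{n+1}\leq I_n^2 ,\qquad n\geq1.
\label{turan}
\ee

Let $G_1$, $G_\phi$ and $G_\Phi$ be the correlators $\langle\cos(\theta_i-\theta_j)\rangle$ of $\theta=\varphi_1$, $\theta=\varphi_1-\varphi_{\bar1}$ and $\theta=\Theta_1$, respectively. The \emph{valleys are disordered} if $G_1$ and $G_\phi$ decay exponentially, uniformly in $L$. The \emph{pairs are ordered} if
\begin{align}
&\liminf_{L\to\infty}L^{-3}\sum_jG_\Phi(0,j)>0 &&\text{(3D)},\label{ord3}\\
&\sum_{|j|_\infty=r}G_\Phi(0,j)\geq1\ \text{ for all } r<L/2 &&\text{(2D)}.\label{ord2}
\end{align}
Condition (\ref{ord2}) means that, on average, $G_\Phi$ decays no faster than $1/r$. The PSF is the state in which both properties hold.

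A heuristic estimate indicates what to expect. When $\Phi$ is ordered, an exciton crosses a link with amplitude $2q$, either as a $\nu$ particle or as a $\bar\nu$ hole. A pair crosses it with amplitude $Mq^2$. If each kind of path proliferates when its amplitude reaches about $1/(2d-1)$, the pairs order first for $N_v\gtrsim8(2d-1)$, in any dimension $d$. The following statements are proved below.

\textbf{Result 1.} \emph{Let $d=3$, $g=\infty$ and $N_v\geq44$. The Villain model is in the PSF for}
\be
4.46\leq t^{-1}\leq\ln2N_v .
\ee
\emph{The cosine model is in the PSF for $t\leq0.215$ and $N_vq^2\geq1/2$. Both intervals have positive length.}

\textbf{Result 2.} \emph{Let $d=2$ and $g=\infty$. There is an interval of $t$ of positive length in which the Villain model is in the PSF for all $N_v\geq24$.}

\textbf{Result 3.} \emph{Let $d=2,3$ and $0<g\leq\infty$, with either weight. (a) The pairs are ordered if $N_vq^2q_g^2\geq C$, where $C$ is an absolute constant. (b) For each $\epsilon>0$ and all $N_v\geq N(\epsilon)$, $G_\Phi$ decays exponentially if $dN_vq^2\leq1-\epsilon$.}

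\textbf{Result 4.} \emph{For $N_v=4$ and $g=\infty$ there is no PSF, for either weight and in any dimension.}

\section{Correlation inequalities}

\subsection{Duality and comparison of link weights}

For even positive functions, write $W\succeq W'$ if $W(\xi-\eta)W'(\xi+\eta)$ is a positive semidefinite kernel in $(\xi,\eta)$. Consider two models on the same set of angles, with weights $\prod_bW_b(\ell_b\cdot\theta)$ and $\prod_bW_b'(\ell_b\cdot\theta)$, where the $\ell_b$ are integer vectors. If $W_b\succeq W'_b$ for all $b$, then for every integer vector $m$
\be
\langle\cos m\cdot\theta\rangle\geq\langle\cos m\cdot\theta\rangle' .
\label{cmp}
\ee
The proof is Ginibre's doubling argument \cite{Ginibre}. Substituting $\theta=\xi-\eta$ and $\theta'=\xi+\eta$ makes the difference of the two sides a positive multiple of
\[
\int\sin(m\cdot\xi)\,\mathcal K(\xi,\eta)\,\sin(m\cdot\eta)\,d\xi\, d\eta .
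\]
Here $\mathcal K$ is a product of positive semidefinite kernels, hence is positive semidefinite. For the same reason, relations $\succeq$ may be multiplied together.

For $t\geq t'\geq0$ we have $e^{t\cos\theta}\succeq e^{t'\cos\theta}$, because the exponent of the kernel is $(t+t')\cos\xi\cos\eta+(t-t')\sin\xi\sin\eta$.

Next let $W=\sum_na_ne^{in\theta}$, $x=e^{-1/2s}$ and $b_n=a_nx^{-n^2}$. Then
\be
W(\xi-\eta)V_s(\xi+\eta)=\sum_{k,l}x^{2k^2+2l^2}b_{k+l}\,e^{2ik\xi-2il\eta},
\ee
where $k,l$ are both integer or both half-integer. So $W\succeq V_s$ if the two matrices $b_{k+l}$ are positive semidefinite. There are two convenient sufficient conditions:

(A) $b_n=\int e^{nz}d\rho(z)$ with a positive measure $\rho$.

(B) $x\,a_n\leq0.4\sqrt{a_{n-1}a_{n+1}}$ for all $n$, with all $a_n>0$.

\noindent Condition (A) exhibits the matrices as sums of positive rank-one matrices. Under (B) the sequence $0.4^{n^2}b_n$ is log-convex, so $b_{k+l}/\sqrt{b_{2k}b_{2l}}\leq0.4^{(k-l)^2}$. The normalized matrices are then diagonally dominant, since $2\sum_{n\geq1}0.4^{n^2}<1$.

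By (A) with a Gaussian $\rho$, $V_t\succeq V_s$ for $t\geq s$. Also $V_t\succeq1$. Thus all correlators of the model (\ref{model}) increase with $t$ and $g$, and increase when a further factor $V_s(\ell\cdot\theta)$ is inserted.

Denote by $C[W](i,j)$ the correlator $\langle\cos(\theta_i-\theta_j)\rangle$ of the \emph{one-component} model with link weight $W$. The problem reduces to two such models:
\begin{align}
&G_1\leq C[w_t^2],\quad G_\phi\leq4\,C[w_t^2] &&(\text{any }g),\label{up}\\
&G_\Phi\geq C[(w_t*w_t)^M] &&(g=\infty),\label{low}
\end{align}
where $*$ is the convolution on the circle.

To get (\ref{up}), insert $V_s(\Theta_{i\nu})$ for all $i,\nu$ and let $s\to\infty$. Then $\varphi_{\bar\nu}=-\varphi_\nu$, and the pairs become independent models with weight $w_t^2$. This proves the bound on $G_1$, and bounds $G_\phi$ by $\langle\cos2(\theta_i-\theta_j)\rangle=8\langle\sin\theta_i\sin\theta_j\cos\theta_i\cos\theta_j\rangle$. Since $w_t$ decreases on $[0,\pi]$, the signs of $\cos\theta$ form an Ising ferromagnet when all $\sin\theta$ are fixed (cf.\ Ref.~\cite{DF}). The conditional average of $\cos\theta_i\cos\theta_j$ is therefore nonnegative, and the last expression is at most $8\langle\cos\theta_i\cos\theta_j\rangle=4C[w_t^2]$.

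To get (\ref{low}) we split vertices, as in Refs.~\cite{EL,AHPS}. Take $\Phi_i$ and $\varphi_{i\nu}$, $\nu\leq M$, as the variables. Give each link its own copies of the $\varphi_{i\nu}$, and tie the copies on a site together by factors $V_s$. At $s=\infty$ this is the original model. At $s=0$ the copies can be integrated out link by link, and each pair leaves $(w_t*w_t)(\Phi_i-\Phi_j)$. Monotonicity in $s$ gives (\ref{low}).

In the dual (J-current) representation, $C[w_t^2](i,j)$ is a sum over integer currents with a unit source at $i$ and a unit sink at $j$, divided by the sum over conserved currents. Every term of the numerator contains a self-avoiding path $\omega$ from $i$ to $j$ along which the current is positive. Subtracting a unit current along $\omega$ leaves a conserved current. By log-concavity, the original weight is at most $u^{|\omega|}$ times the new one, where
\be
u=\sum_nw_nw_{n+1}\Big/\sum_nw_n^2 .
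\ee
This gives the analogue of Fisher's bound for the Ising model \cite{Fisher},
\be
C[w_t^2](i,j)\leq\sum_{\omega:\,i\to j}u^{|\omega|}.
\label{saw}
\ee
The valleys are thus disordered whenever $u\mu_d<1$, where $\mu_d$ is the connective constant of the lattice. It is rigorously known \cite{PT} that
\be
\mu_2<2.6792,\qquad\mu_3\leq4.7387 .
\label{mu}
\ee

\subsection{Results in 3D}\label{3D}

For the Villain weight at $t^{-1}=4.46$, and for the cosine weight at $t=0.215$, one finds $u<0.2103<1/4.7387$. The valleys are disordered at these and all smaller $t$. Moreover $\ln88>4.47$, and the cosine weight has $q>0.1068>88^{-1/2}$ at $t=0.215$. So the intervals in Result 1 have positive length. By monotonicity in $t$ and Eq.~(\ref{low}), it remains to prove long-range order for
\be
W=(w_t*w_t)^M,\qquad q^2=\frac1{4M},\qquad M\geq22 .
\label{W}
\ee

\emph{Infrared bound.} We adapt the method of Refs.~\cite{FSS,FILS} to a general link weight; for related extensions see Refs.~\cite{LT,Han}. Let $W=\sum_na_ne^{in\theta}>0$, with $a_n=a_{-n}>0$ and $\sum_na_n^2/a_{n+1}<\infty$. Let $\delta$ be the phase difference along a link. The probability that this link carries the current $n$ is
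\[
P_n=a_n\langle e^{in\delta}/W(\delta)\rangle=a_nZ_n\Big/\sum_la_lZ_l ,
\]
where $Z_n$ is the integral of $e^{in\delta}$ with the link removed. Since $0\leq Z_n\leq Z_0$, we have $0\leq P_n\leq a_n/a_0$. Put $f_n=a_n/a_{n+1}-a_{n+1}/a_n$. We claim that for $\vec p\neq0$ the Fourier transform of $C[W]$ satisfies
\begin{align}
&\hat C(\vec p)\leq\frac{\kappa}{2\varepsilon(\vec p)},\qquad\varepsilon(\vec p)=\sum_{\alpha=1}^d(1-\cos p_\alpha),\label{IR}\\
&\kappa=P_0f_0+\sum_{n\geq1}P_n(f_n-f_{n-1}).\label{kappa}
\end{align}

Let $c$ be $\cos$ or $\sin$, and define functions $\chi_n(\theta)$ by
\[
\sum_n\chi_n(\theta)\sqrt{a_n}\,e^{-in\theta'}=[c(\theta')-c(\theta)]\,W(\theta-\theta').
\]
For a real field $h_i$, let $Z(h)$ be the partition function with the link weights
\begin{align*}
&\sum_n\big[\sqrt{a_n}e^{in\theta_i}+h_i\chi_n(\theta_i)\big]\big[\sqrt{a_n}e^{in\theta_j}+h_j\chi_n(\theta_j)\big]^*\\
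&\qquad=W\,[1-\nabla h\,\nabla c]+h_ih_j\Gamma_c .
\end{align*}
Here $\nabla h=h_i-h_j$, $\nabla c=c(\theta_i)-c(\theta_j)$, and $\Gamma_c=\sum_n\chi_n(\theta_i)\chi_n^*(\theta_j)$ is real. Each link weight is a scalar product. Hence, for any reflection in planes cutting links, the Schwarz inequality gives $Z(h)^2\leq Z(h^+)Z(h^-)$, where $h^\pm$ are the fields obtained by reflecting either half of $h$. For small $h$ all these quantities are positive, and the chessboard estimate \cite{FILS} yields
\[
Z(h)\leq\prod_iZ(h\equiv h_i)^{1/L^d}.
\]
Put $X=\sum_{\langle ij\rangle}\nabla h\nabla c$ and $\gamma=\langle\Gamma_c/W\rangle$. The first order in $h$ vanishes on both sides. The second order reads
\begin{align*}
&\tfrac12\langle X^2\rangle-\tfrac12\langle(\nabla c)^2\rangle\sum_{\langle ij\rangle}(\nabla h)^2+\gamma\sum_{\langle ij\rangle}h_ih_j\\
&\qquad\leq\tfrac12\gamma\sum_{\langle ij\rangle}(h_i^2+h_j^2),
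\end{align*}
that is,
\be
\langle X^2\rangle\leq\big\langle\Gamma_c/W+(\nabla c)^2\big\rangle\sum_{\langle ij\rangle}(\nabla h)^2 .
\label{GD}
\ee
For $c=e^{\pm i\theta}$ one has $\chi_n=a_n^{-1/2}(a_{n\pm1}-a_n)e^{i(n\pm1)\theta}$. Therefore
\[
\Gamma_{\cos}+\Gamma_{\sin}+(2-2\cos\delta)W=\tfrac12\sum_na_n(f_n-f_{n-1})e^{in\delta}.
\]
Since $f_{-n-1}=-f_n$, the average of this expression divided by $W$ is $\kappa$. Summing (\ref{GD}) over $c=\cos,\sin$ and over $h_j=\cos(\vec p\cdot j),\ \sin(\vec p\cdot j)$ proves (\ref{IR}).

In 3D the Brillouin-zone average of $1/\varepsilon$ is Watson's integral $0.50546\ldots$ \cite{Watson}. The sum rule $L^{-3}\sum_{\vec p}\hat C(\vec p)=1$ then gives
\be
\liminf_{L\to\infty}L^{-3}\hat C(0)\geq1-0.25274\,\limsup_{L\to\infty}\kappa .
\label{LRO}
\ee

\emph{Estimate of $\kappa$.} For the weight (\ref{W}), $a_n$ is the sum of $\prod_\nu w_{n_\nu}^2$ over all $n_1+\dots+n_M=n$. We have $w_n^2\leq q^{2n}/n!\leq I_n(2q^2)$ for $n\geq0$. For the cosine weight this follows from $w_n\leq(t/2)^n/n!$ and $(t/2)^2\leq1.02q^2$, valid for $t\leq0.215$. Consequently
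\be
\frac{4^{-n}}{n!}\prod_{l=0}^{n-1}\Big(1-\frac lM\Big)\leq a_n\leq I_n(1/2),
\label{an}
\ee
where the lower bound, for $n\leq M$, keeps only $n_\nu\in\{0,1\}$. For $a_1$ we also keep the terms with nonzero entries $(1,1,-1)$, so that $4a_1\geq1+(M-1)(M-2)/(32M^2)$. The lower bounds increase with $M$. Their values at $M=22$ give Table~\ref{tab}. All $f_n$ with $n\geq0$ are nonnegative, since $a_n$ is even and log-concave.

\begin{table}[b]
\caption{\label{tab}Bounds valid for both weights and all $M\geq22$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$n$&$a_n\geq$&$a_n\leq$&$f_n\geq$&$f_n\leq$\\ \hline
0&1&1.06349&3.6&3.901\\
1&0.25677&0.25790&7.9&8.7\\
2&0.029829&0.031907&11.1&14.2\\
3&$2.259\cdot10^{-3}$&$2.646\cdot10^{-3}$&0&21.8\\
4&$1.219\cdot10^{-4}$&$1.649\cdot10^{-4}$&0&33.1\\
5&$4.99\cdot10^{-6}$&$8.23\cdot10^{-6}$&0&51.3\\
6&$1.606\cdot10^{-7}$&&&
\end{tabular}
\end{ruledtabular}
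\end{table}

For all $n\geq6$,
\be
a_n^2/a_{n+1}\leq4.33\,(n+1)(e/4)^n/n! .
\label{tail}
\ee
For $n<M$ this follows from (\ref{an}), because $I_n(1/2)\leq1.04\cdot4^{-n}/n!$ and $\prod_{l\leq n}(1-l/M)\geq n!/(n+1)^n\geq e^{-n}$. For $n\geq M$, raise the smallest $n_\nu$ by one. That entry is at most $l=\lfloor n/M\rfloor$, and the map is at most $M$-to-one. Hence, with (\ref{turan}) in the cosine case,
\[
\frac{a_n}{a_{n+1}}\leq M\frac{w_l^2}{w_{l+1}^2}\leq M(4M)^{2l+1}\leq(4M)^{4n/M}<2.3^n ,
\]
which again implies (\ref{tail}).

Now use $P_0=1-2\sum_{n\geq1}P_n$ and $P_n\leq a_n$ in (\ref{kappa}):
\[
\kappa\leq3.901+\sum_{n\geq1}a_n\max\{0,\,f_n-f_{n-1}-7.802\}.
\]
The terms $n=1,2$ vanish. The terms $n=3,4,5$ are less than $0.008$, $0.006$ and $0.001$. By (\ref{tail}) the rest add up to less than $0.005$. Thus $\kappa<3.93$, and the right side of (\ref{LRO}) exceeds $0.006$. This proves Result 1.

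If (\ref{mu}) is replaced by the elementary bound $\mu_3\leq5$, the same proof covers the Villain model for $N_v\geq48$, since $u<1/5$ at $q^2=1/96$.

\subsection{Results in 2D}

In 2D we compare the two models in (\ref{up}) and (\ref{low}) with each other, so that neither critical point has to be known. For the Villain weight they are $V_t^2$ and $V_{t/2}^M$.

Let $S_r(t)$ be the sum of $C[V_t^2](0,j)$ over $|j|_\infty=r$, calculated in the square $[-r,r]^2$ with free boundaries. The Lieb-Rivasseau inequality \cite{Lieb} bounds a correlator $\langle0,k\rangle$ by $\sum_j\langle0,j\rangle_{\rm square}\langle j,k\rangle$, where $j$ runs over the boundary of a square around $0$ that excludes $k$. It applies here because a Villain link is a limit of chains of cosine links \cite{AHPS}. By iteration, $C[V_t^2]$ decays exponentially, uniformly in $L$, if $S_r(t)<1$ for some $r$.

By continuity and monotonicity, the values of $t$ with this property form an open interval $(0,t_0)$. We have $t_0<\infty$, because $C[V_t^2]\geq C[V_t]$ and the Villain model does not decay exponentially at large $t$ \cite{FS,AHPS}. At $t=0.312$ one finds $u<0.37316<1/2.6792$, so (\ref{saw}) gives $t_0>0.312$.

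The key step is the following statement about six parallel links:
\be
V_s^6\succeq V_t\quad\text{for }t\geq0.312\text{ and }s\text{ near }t/2 .
\label{six}
\ee
It includes $s=t/2$, and the neighborhood may depend on $t$.

Result 2 follows from it. Apply (\ref{six}) at $t=t_0$. For $t$ slightly less than $t_0$ we get $V_{t/2}^6\succeq V_{t_0}$, and so $V_{t/2}^M\succeq V_{t_0}^2$ for all $M\geq12$. By (\ref{low}) and (\ref{cmp}), the sum in (\ref{ord2}) is at least $S_r(t_0)\geq1$. The valleys are disordered by (\ref{up}), because $t<t_0$.

To prove (\ref{six}), write each of the six factors as $V_s\propto\sum_me^{-s(\theta+2\pi m)^2/2}$, and sort the terms by $\ell=m_1+\dots+m_6$. The Fourier coefficients of $V_s^6$ are then proportional to $e^{-n^2/12s}\vartheta_n$, where
\begin{align*}
&\vartheta_n=\sum_{\ell\bmod6}y^{-\ell^2/6}A_\ell\,e^{i\pi\ell n/3},\qquad y=e^{-2\pi^2s},\\
&A_\ell=\sum_{m_1+\dots+m_6=\ell}y^{|m|^2}.
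\end{align*}
In condition (A) we have $b_n\propto e^{\alpha n^2}\vartheta_n$, with $\alpha=1/2t-1/12s$. There is a unique sequence $\lambda_k$ of period six such that $\vartheta_n=\sum_k\lambda_ke^{-\alpha(n-k)^2}$. It gives $b_n\propto\sum_k\lambda_ke^{-\alpha k^2}e^{2\alpha kn}$, so (A) holds if all $\lambda_k>0$. The $\lambda_k$ are continuous in $s$, and it suffices to check $s=t/2$.

In that case $\alpha=1/3t$ and $y=e^{-\pi^2t}<0.046$. Poisson summation gives, up to a common positive factor,
\begin{align*}
&\lambda_k=B_0+2B_1\cos\tfrac{\pi k}3+2B_2\cos\tfrac{2\pi k}3+(-1)^kB_3,\\
&B_\ell=y^{-\ell^2/4}A_\ell\Big/\sum_my^{3m^2+\ell m}.
\end{align*}
Counting the short vectors of $\mathbb Z^6$,
\begin{align*}
A_0&=1+30y^2+90y^4+\dots,\\
A_1&=6y+60y^3+90y^5+\dots,\\
A_2&=15y^2+66y^4+135y^6+\dots,\\
A_3&=20y^3+60y^5+180y^7+\dots .
\end{align*}
The powers increase in steps of two. The terms with $|m|^2\geq N$ contribute at most $(2y)^N(\sum_n2^{-n^2})^6<94(2y)^N$. For $y\leq0.046$ it follows that
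\begin{align*}
1+29.9y^2&\leq B_0,\\
y^{3/4}(6+53y^2)&\leq B_1\leq y^{3/4}(6+61y^2),\\
15y/(1+y)&\leq B_2\leq15y/(1+y)+66.4y^3,\\
10y^{3/4}&\leq B_3\leq y^{3/4}(10+30.3y^2).
\end{align*}
Clearly $\lambda_0>0$. Also $\lambda_2=(B_0-B_2)+(B_3-B_1)>0$. For the remaining two values we use $y^{-1/4}>2.159$:
\begin{align*}
\lambda_1&=B_0+B_1-B_2-B_3\\
&\geq1+29y^2-4y^{3/4}-15y/(1+y),\\
\lambda_3&=B_0-2B_1+2B_2-B_3\\
&\geq1-22y^{3/4}+30y/(1+y).
\end{align*}
Both lower bounds decrease on $0<y\leq0.046$. At $y=0.046$, where $y^{3/4}=0.099327\ldots$, they exceed $0.004$ and $0.13$, respectively. Since $\lambda_{-k}=\lambda_k$, this proves (\ref{six}).

\subsection{The pairing temperature at large $N_v$}

\emph{Proof of Result 3(a).} Remove all Josephson factors that do not involve $\Theta_1$, and all link factors of the first pair. Divide the links into $2d$ perfect matchings. Assign $m=\lfloor(M-1)/2d\rfloor$ of the other pairs to each matching, and keep the link factors of a pair only on its matching. These removals can only lower $G_\Phi$. Integrating out everything except $\Theta_1$ gives $G_\Phi\geq C[U^m]$, where $U=w_g*w_t*w_t*w_g$.

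Define $s$ by $x=e^{-1/2s}=q^2q_g^2/10$. Then $U\succeq V_s$. In the Villain case $U$ is itself a Villain weight with a larger coupling. In the cosine case condition (B) holds by (\ref{turan}). Therefore $G_\Phi\geq C[V_s^m]$. If $C$ is large, then so is $mx$, and so is $m\geq10mx$.

In 3D, lower $s$ until $mx=1/4$. This is the weight (\ref{W}), for which order was proved in Sec.~\ref{3D}.

In 2D, consider first $V_s^k$ with $kx=1/4$ and $k\geq22$. By the Jacobi triple product its coefficients are, up to a constant, $a_n=\sum_{l\geq0}e_{n+l}e_l$. Here $e_n$ are the elementary symmetric functions of the numbers $x,x^3,x^5,\dots$, each taken $k$ times. The sum $\Lambda$ of these numbers lies between $0.25$ and $0.2501$, and
\[
(\Lambda-nx)e_n\leq(n+1)e_{n+1}\leq\Lambda e_n .
\]
It follows that $e_n\leq a_n\leq I_0(2\Lambda)e_n\leq1.07e_n$ for $n\geq0$. Hence $a_0/a_1\leq4.28$, and $a_n^2/(a_{n-1}a_{n+1})\leq4.6$ for $1\leq n\leq k/2$. The latter ratio is even in $n$, and has period $k$ because $a_{n+k}=x^{2n+k}a_n$. Condition (B) then gives $V_s^k\succeq V_{s_1}$, where $e^{-1/2s_1}=0.09$, that is, $s_1>0.2$.

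By (\ref{six}), six parallel links of coupling $s\geq s_1$ can be replaced by one link of coupling $2s$ without increasing the correlator. Fix an integer $p$ with $2^ps_1\geq t_0$. For $C$ large, the $m$ parallel links contain $2\cdot6^p$ groups of $k\geq22$ links with $kx\geq1/4$. Replacing each group by $V_{s_1}$ and then doubling $p$ times gives $G_\Phi\geq C[V_{t_0}^2]$, which implies (\ref{ord2}).

\emph{Proof of Result 3(b).} By monotonicity it suffices to take $g=\infty$. The correlator $G_\Phi(i,j)$ is a sum over currents with
\[
\nabla\cdot J_\nu=\nabla\cdot J_{\bar\nu},\qquad\sum_{\nu\leq M}\nabla\cdot J_\nu=\delta_i-\delta_j ,
\]
divided by the same sum without sources.

For each pair, draw $J_\nu$ as unit arrows of one type and $-J_{\bar\nu}$ as unit arrows of a second type. Together they are conserved, so they decompose into self-avoiding directed cycles. A cycle of length two is a pair $(\nu,\bar\nu)$ crossing one link. All other cycles have length $\ell\geq4$. Where a cycle changes type, its contribution to $\nabla\cdot J_\nu$ is $\pm1$; call this a leg. The legs of each cycle add up to zero.

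On every site match positive legs with negative ones. This leaves one positive leg at $i$ and one negative leg at $j$. The cluster of matched cycles that contains the first has total charge zero, so it also contains the second. Subtracting this cluster leaves a configuration without sources. By log-concavity, the original weight is at most the new one times $q$ per subtracted arrow. Thus $G_\Phi(i,j)$ is bounded by the total weight of such clusters.

Describe each cluster by a spanning tree rooted at $i$, in which every leg is either left open or continued by a new cycle. A leg can be continued by $dN_v$ cycles of length two, and by at most $M(4d)^\ell$ cycles of length $\ell$. Give each arrow the weight $\hat q=qe^\zeta$. By induction on the height, the total weight of the trees is at most any $T\geq1$ that satisfies
\be
1+dN_v\hat q^2T+M\sum_{\ell\geq4}(4d\hat q)^\ell T^{\ell-1}\leq T .
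\label{tree}
\ee
Choose $\zeta=\zeta(\epsilon)>0$ so that $dN_v\hat q^2\leq1-\epsilon/2$, and take $T=4/\epsilon$. At fixed $\epsilon$ the last term on the left is $O(1/N_v)$, so (\ref{tree}) holds for large $N_v$. A cluster joining $i$ to $j$ has at least $|i-j|$ arrows. Hence $G_\Phi(i,j)\leq Te^{-\zeta|i-j|}$.

\emph{The phase boundary.} By (\ref{saw}) the valleys are disordered above a temperature that does not depend on $N_v$ or $g$. Result 3(a) therefore yields a PSF in both dimensions, for both weights and any $g>0$, once $N_v$ is large enough.

Let $t_c$ be the infimum of the $t$ at which the pairs are ordered. At fixed $g$, Result 3 confines $N_vq^2$ at $t_c$ between two positive constants. As $N_v\to\infty$,
\begin{align}
t_c^{-1}&=\ln N_v+O(1)&&\text{(Villain)},\\
t_c^{-1}&\asymp\sqrt{N_v}&&\text{(cosine)}.
\end{align}
In 3D at $g=\infty$, Results 1 and 3(b) make the constants explicit:
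\begin{align}
&\ln2N_v\leq t_c^{-1}\leq\ln3N_v+o(1)&&\text{(Villain)},\\
&\tfrac12-o(1)\leq\frac{t_c^{-2}}{N_v}\leq\tfrac34+o(1)&&\text{(cosine)}.
\end{align}
The unit slope confirms the loop-counting (``DNA'') estimate of Ref.~\cite{AK}. The slope $0.68$ fitted there to the 2D data cannot persist at large $N_v$. The logarithm itself is specific to the Villain form.

\subsection{Four valleys}

For $N_v=4$ and $g=\infty$ the constraint is $\varphi_1+\varphi_{\bar1}-\varphi_2-\varphi_{\bar2}=0$. The model is then invariant under all permutations of $(\varphi_1,\varphi_{\bar1},-\varphi_2,-\varphi_{\bar2})$. So the fields $\varphi_1-\varphi_2$ and $\varphi_1-\varphi_{\bar2}$ both have the correlator $G_\Phi$. Their sum is $\varphi_1-\varphi_{\bar1}$ and their difference is $\varphi_{\bar2}-\varphi_2$, both with the correlator $G_\phi$.

Inserting a factor $e^{K\cos b}$ in (\ref{cmp}) and differentiating at $K=0$ gives Ginibre's inequality $\langle\cos a\cos b\rangle\geq\langle\cos a\rangle\langle\cos b\rangle$. Take for $a$ and $b$ the increments of the two fields between $i$ and $j$. Then
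\be
G_\phi(i,j)\geq G_\Phi(i,j)^2 .
\ee
If the valleys are disordered, $G_\Phi$ also decays exponentially. This proves Result 4, and explains why no PSF was seen at $N_v=4$ in Ref.~\cite{AK}.

\section{Detection}

The test suggested in Ref.~\cite{AK} combines two probes. The conversion of dark pairs into bright excitons is sensitive to $G_\Phi$, while the beats discussed in Ref.~\cite{AFK} require coherence of a single valley. The phase established here has the first kind of coherence and lacks the second, so the test carries over to bulk samples. In 3D the pair coherence is truly long ranged, and it is not weakened by algebraic decay as the sample grows.

\section{Discussion}

Thermal pairing of intervalley excitons does not require two dimensions. It requires enough valleys for the entropy of a pair to make up for its smaller hopping amplitude, and more are needed when a site has more neighbors. This is compatible with the first-order transition observed in 3D at $N_v=6$. The expectation in Ref.~\cite{AK} that a 2D quantum system has no PSF at zero temperature rests on the absence of the phase in the classical 3D model. That argument does not apply for $N_v\geq44$.

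The thresholds proved here are sufficient and are not claimed to be optimal. In 2D the proof does not reach the numerical value $N_v=6$. The ranges $6\leq N_v\leq22$ in 2D and $6\leq N_v\leq42$ in 3D are not decided by it, and neither is the order of the transitions. At fixed $N_vq^2$ and $N_v\to\infty$, the link weight in (\ref{low}) tends to $\exp(N_vq^2\cos\theta)$. This suggests that at $g=\infty$ the critical value of $N_vq^2$ converges to the critical coupling of the ordinary XY model. In 3D that coupling is about $0.454$, inside the interval $[1/3,1/2]$ obtained above, but the convergence has not been proved.

All results concern the minimal model. A real crystal with 48 valleys also has anisotropic masses and further momentum-conserving quartic terms, whose effect remains to be studied.

\end{document}
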